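\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[table]{xcolor}
\usepackage{ytableau}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MT}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rw}{row}
\newcommand{\weq}{\equiv_{\mathrm w}}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\cellcolor{black!15}}

\begin{document}

\title{$K$-Knuth Classes of Doubled Shifted Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double of a shifted increasing tableau is the ordinary tableau obtained by reflecting it across the diagonal. Buch and Samuel proved that weakly $K$-Knuth equivalent shifted tableaux have $K$-Knuth equivalent doubles, and they conjectured the converse. We disprove this conjecture, and show that one $K$-Knuth class can contain the doubles of arbitrarily many shifted tableaux of the same shape, each of which is alone in its weak class. Our main tool is the slide that underlies $K$-promotion. We define \emph{unbranched tableaux} as a family of shifted tableaux on which this slide never meets a tie, and we prove that they are unique rectification targets. In the double, an asymmetric sequence of moves reaches a region that the slide does not visit.
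\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

$K$-Knuth equivalence, denoted $\equiv$, is a relation on words that decides when two increasing tableaux are connected by the $K$-jeu-de-taquin of Thomas and Yong \cite{TY09}. It was introduced by Buch and Samuel \cite{BS16}, together with a coarser relation, weak $K$-Knuth equivalence $\weq$, which does the same for the shifted tableaux of Clifford, Thomas and Yong \cite{CTY14}. These relations underlie Littlewood--Richardson rules for the $K$-theory of Grassmannians and orthogonal Grassmannians, and they have been studied by Patrias--Pylyavskyy \cite{PP16}, Gaetz et al.\ \cite{GMP16} and Hamaker et al.\ \cite{HKP17}. A tableau of straight shape is a \emph{unique rectification target} if no other tableau of straight shape lies in its class.

The two relations are linked by \emph{doubling}. For a shifted tableau $T$, let $T^2$ be the ordinary tableau with
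\[
T^2(i,j)=T^2(j,i)=T(i,j)\qquad (i\le j).
\]
Buch and Samuel proved that
\begin{equation}\label{eq:BS}
T\weq T'\quad\Longrightarrow\quad T^2\equiv T'^2,
\end{equation}
and conjectured that the converse holds as well \cite[Section 7]{BS16}. This would reduce the shifted theory entirely to the ordinary one.

The converse is known in several cases. It holds when $T$ is a minimal tableau \cite{BS16}. It holds when $T$ has shifted staircase shape $(n,n-1,\dots,1)$, because rectangular tableaux are unique rectification targets \cite{GMP16}. Dao, Wellman, Yost-Wolff and Zhang \cite{DWYZ} mention the conjecture in passing, and their work on rowmotion implies it for two almost minimal tableaux of the same shape. A Coxeter-theoretic analogue is also true: the involution words of an involution in the symmetric group are connected by braid moves and the interchange of the first two letters \cite{HZ16,HMP17}.

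Our main result is that the conjecture fails, by an unbounded amount, as soon as one box is removed from the staircase. Write $\sigma_n$ for the shifted shape $(n,n-1,\dots,2)$.

\begin{MT}[cf.\ {\cite[Section 7]{BS16}}]
For every $m\ge1$ there are $2^m$ shifted increasing tableaux of shape $\sigma_{5m+4}$, each of them a unique rectification target, whose doubles are all $K$-Knuth equivalent. In particular, the converse of \eqref{eq:BS} is false.
\end{MT}

We obtain these tableaux by hiding an ordinary tableau inside a shifted one. Call an ordinary increasing tableau \emph{notched} of size $r\times s$ if its shape is the $r\times s$ rectangle with the southeast box removed.

\begin{theorem}\label{thm:embed}
Fix $r,s\ge2$ and $M\ge1$. There is an injection $G\mapsto T[G]$ from notched tableaux of size $r\times s$ with entries at most $M$ to shifted tableaux of shape $\sigma_{r+s+2}$ such that
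\begin{enumerate}[(i),nosep]
\item every $T[G]$ is a unique rectification target, and
\item if $G\equiv G'$, then $T[G]^2\equiv T[G']^2$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:main}
The notched tableaux
\[
\ytableausetup{centertableaux}
G_0=\ytableaushort{1245,3568,478}\qquad\text{and}\qquad G_1=\ytableaushort{1245,3468,457}
\]
are $K$-Knuth equivalent (Lemma~\ref{lem:gadget}). Here are $T[G_0]$ and $T[G_1]$, with the copies of $G_0$ and $G_1$ shaded. They are not weakly equivalent, but their doubles are equivalent.
\[
\small\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccc}
1&2&3&4&\g10&\g11&\g13&\g14&31\\
&5&6&7&\g12&\g14&\g15&\g17&32\\
&&8&9&\g13&\g16&\g17&27&33\\
&&&18&19&20&21&28&34\\
&&&&22&23&24&29&35\\
&&&&&25&26&30&36\\
&&&&&&37&38&40\\
&&&&&&&39&41
\end{array}
\qquad\qquad
\begin{array}{ccccccccc}
1&2&3&4&\g10&\g11&\g13&\g14&31\\
&5&6&7&\g12&\g13&\g15&\g17&32\\
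&&8&9&\g13&\g14&\g16&27&33\\
&&&18&19&20&21&28&34\\
&&&&22&23&24&29&35\\
&&&&&25&26&30&36\\
&&&&&&37&38&40\\
&&&&&&&39&41
\end{array}
\]
\end{example}

The Main Theorem follows from Theorem~\ref{thm:embed} once we have large families of equivalent notched tableaux, so most of the paper is devoted to Theorem~\ref{thm:embed}.

Our approach resembles that of \cite{DWYZ}. There, $K$-promotion is broken into the deletion of an extreme label and a slide. The key step is to show that a tableau is determined, within its family, by the weak $K$-Knuth class that remains after the largest label is deleted. We work with staircase tableaux. Deleting the last box leaves a tableau of shape $\sigma_n$, and inverse $K$-promotion slides the resulting hole to the northwest corner. In \cite{DWYZ} the classes are separated by an invariant of the double, the Hecke permutation. No invariant of the double can serve our purpose, so we extract the class from the slide itself. Call a tableau of shape $\sigma_n$ \emph{unbranched} if the hole never has to choose between two equal entries (Definition~\ref{def:unbranched}).

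\begin{theorem}\label{thm:urt}
Every unbranched shifted tableau is a unique rectification target.
\end{theorem}

For instance, this applies to every standard shifted tableau of shape $\sigma_n$. The reason behind it is that nothing can change away from the path of the hole. In the double, however, the hole splits into two mirror images, which need not move in step. If one of them goes first, it can deflect the other into a region that neither would otherwise reach. That region is where we place $G$.

The paper is arranged as follows. Section~\ref{sec:prelim} recalls $K$-jeu-de-taquin and proves a lemma on splitting reading words. Section~\ref{sec:weak} treats weak classes and proves Theorem~\ref{thm:urt}. Section~\ref{sec:embed} constructs $T[G]$ and proves Theorem~\ref{thm:embed}. Section~\ref{sec:main} deduces the Main Theorem, and Section~\ref{sec:questions} lists some questions that remain.

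\section{Preliminaries}\label{sec:prelim}

\subsection{Tableaux and $K$-jeu-de-taquin}
We use matrix coordinates, so the box $(i,j)$ lies in row $i$ from the top and column $j$ from the left. Shifted shapes consist of boxes with $i\le j$. All tableaux are \emph{increasing}: their entries are positive integers that increase strictly along rows and down columns. They may have skew shape unless we call them straight. The \emph{row word} $\rw(T)$ lists the rows of $T$ from bottom to top, each from left to right. An \emph{increasing word} is a strictly increasing one.

A \emph{forward slide} starts by placing holes in some inner corners of a tableau. Then, for $v=1,2,\dots$ in turn, every hole adjacent to a $v$ is filled with $v$, and simultaneously every $v$ adjacent to a hole becomes a hole. At the end the holes are discarded. A \emph{reverse slide} starts from outer corners and treats the values in decreasing order.

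\subsection{$K$-Knuth and weak $K$-Knuth equivalence}
The relation $\equiv$ is generated by the following replacements of consecutive letters:
\[
aa\leftrightarrow a,\qquad aba\leftrightarrow bab,\qquad\text{and, for $a<b<c$,}\qquad bac\leftrightarrow bca,\qquad acb\leftrightarrow cab.
\]
We call the last two \emph{commutations}. Each of them interchanges two adjacent letters next to a third letter of intermediate value. The relation $\weq$ is generated by these replacements and the interchange of the first two letters of a word. Tableaux are called equivalent when their row words are.

\begin{theorem}[{\cite[Theorems 6.2 and 7.8]{BS16}}]\label{thm:BS}
Ordinary tableaux $U,U'$ are connected by slides if and only if $U\equiv U'$. Shifted tableaux $T,T'$ are connected by slides if and only if $T\weq T'$.
\end{theorem}

Slides commute with transposition, so $U\equiv U'$ implies $U^{\mathsf t}\equiv U'^{\mathsf t}$. We will also use the following identity, which is the standard example of a class containing two straight tableaux \cite[Section 4]{PP16}. For $p<x<z<y$,
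\begin{equation}\label{eq:delete}
zy\cdot pxy\equiv z\cdot pxy .
\end{equation}
Indeed, $34124\equiv31424\equiv31242\equiv13242\equiv13422\equiv1342\equiv1324\equiv3124$.

\begin{remark}
The conjecture can also be phrased for words: $w\weq w'$ if and only if $w^\dagger w\equiv w'^\dagger w'$, where $\dagger$ denotes reversal. Our examples refute this form too. To see this, write $w=\rw(T)$ along an antidiagonal, strictly above the main diagonal. This gives a shifted tableau weakly equivalent to $T$ whose double has row word $w^\dagger w$. Hence $w^\dagger w\equiv\r w$ for $\r w=\rw(T^2)$, by \eqref{eq:BS}.
\end{remark}

\subsection{Splitting row words}
The next lemma lets us modify a block of a tableau while ignoring what lies to its left or right.

\begin{lemma}\label{lem:split}
Let $X_1,\dots,X_r$ be words.
\begin{enumerate}[(i),nosep]
\item Let $L$ be an ordinary tableau whose rows $L_1,\dots,L_r$ are nonempty and end in the same column. If each $L_iX_i$ is increasing, then
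\[(L_rX_r)\cdots(L_1X_1)\equiv \rw(L)\cdot X_r\cdots X_1.\]
\item Let $R$ be a straight ordinary tableau with nonempty rows $R_1,\dots,R_r$. If each $X_iR_i$ is increasing, then
\[(X_rR_r)\cdots(X_1R_1)\equiv X_r\cdots X_1\cdot\rw(R).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ and $A$ be the upper and lower rows of a two-row tableau in which both rows end in the same column. Let $x$ be a letter larger than all letters of $A$. Form the tableau with lower row $Ax$ and upper row $B$, now ending above $x$. In the forward slide from the box just left of $B$, every letter of $B$ moves left and then $x$ moves up. Therefore $AxB\equiv ABx$.

The rows $B$ and $Ax$ again satisfy our hypothesis. So, moving one letter at a time from the right, we get $AXB\equiv ABX$ whenever $AX$ is increasing. For (i), use this to move $X_2$ past $L_1$, then $X_3$ past $L_2$ and $L_1$, and so on. This is allowed because $L_jX_i$ is increasing for $j\le i$.

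Part (ii) follows from (i) by reversing all words and the order of the alphabet, which preserves $\equiv$.
\end{proof}

\section{Weak $K$-Knuth Classes of Unbranched Tableaux}\label{sec:weak}

Fix $n\ge2$ and let $\Pi=\{(i,j):1\le i\le j\le n\}$, so that $\sigma_n=\Pi\setminus\{(n,n)\}$. We need two partial orders on $\Pi$. Write $\alpha\le\beta$ if $\alpha$ is weakly northwest of $\beta$, and $\alpha\preceq\beta$ if $\alpha$ is weakly southwest of $\beta$. An interval of $\preceq$ is a full rectangle of boxes of $\Pi$. The $\preceq$-minimal boxes are the diagonal ones.

\subsection{The sliding path}

\begin{definition}\label{def:unbranched}
Let $T$ be a tableau of shape $\sigma_n$. Put $\pi_0=(n,n)$. Given $\pi_t\neq(1,1)$, let $\pi_{t+1}$ be the one with the larger entry among its left and upper neighbors in $\Pi$ (there may be only one). We call $T$ \emph{unbranched} if no tie occurs in this process. In that case $\pi_0,\dots,\pi_{2n-2}=(1,1)$ is the \emph{sliding path} of $T$.
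\end{definition}

For the rest of this section $T$ is unbranched. Let $P_t$ be the filling of $\Pi\setminus\{\pi_t\}$ reached after $t$ steps of the reverse slide. That is, $P_t(\pi_u)=T(\pi_{u+1})$ for $u<t$, and $P_t$ agrees with $T$ elsewhere. We call $\pi_t$ the \emph{hole} of $P_t$.

For $t\ge1$, let $F_t$ be the filling of $\Pi$ obtained by putting $T(\pi_t)$ in the hole of $P_t$. It has equal entries on the \emph{domino} $\{\pi_{t-1},\pi_t\}$, and erasing one box of the domino gives $P_{t-1}$ or $P_t$. (These fillings are instances of the resolutions of Buch and Samuel \cite{BS16}.) We refer to the $P_t$ and the $F_t$ as the \emph{stages} of $T$.

\begin{lemma}\label{lem:stages}
\leavevmode
\begin{enumerate}[(i),nosep]
\item If $\alpha<\beta$, then $F_t(\alpha)<F_t(\beta)$ unless $\{\alpha,\beta\}$ is the domino. Hence $P_t(\alpha)<P_t(\beta)$ whenever both are defined.
\item If the hole of $P_t$ has a left and an upper neighbor, their entries differ and the larger is in $\pi_{t+1}$. If it has a right and a lower neighbor, their entries differ and the smaller is in $\pi_{t-1}$.
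\end{enumerate}
\end{lemma}
\begin{proof}
For (i) it suffices to treat adjacent boxes. We have $F_t\le T$ on $\sigma_n$, so the claim is clear if $F_t(\beta)=T(\beta)$. Otherwise $\beta=\pi_u$ with $u<t$, and $F_t(\beta)=T(\pi_{u+1})$. If $\alpha\ne\pi_{u+1}$, this exceeds $T(\alpha)$ because $T$ is unbranched. If $\alpha=\pi_{u+1}$, it exceeds $F_t(\alpha)$ unless $u=t-1$.

The first half of (ii) is the definition of the path. For the second half, $\pi_{t-1}$ contains $T(\pi_t)$, while the other neighbor keeps its entry from $T$, which is larger.
\end{proof}

\subsection{Scans}
The following notion adapts the repetitive reading words of Gaetz et al.\ \cite{GMP16}.

\begin{definition}
A \emph{scan} of a stage is a finite sequence of its filled boxes, containing each of them at least once, such that whenever $\alpha\prec\beta$, all occurrences of $\alpha$ come before all occurrences of $\beta$. The \emph{word} of a scan is the corresponding sequence of entries. Let $\W(T)$ be the set of words of scans of stages of $T$.
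\end{definition}

For example, $\rw(T)$ is the word of a scan of $P_0$. Each of the following operations turns a scan of a stage into a scan of a stage:
\begin{itemize}[nosep]
\item repeating a term immediately;
\item interchanging two adjacent terms that are $\preceq$-incomparable;
\item deleting a term whose box also occurs elsewhere;
\item deleting, from a scan of $F_t$, one term that lies in the domino.
\end{itemize}
The last operation produces a scan of $F_t$, $P_{t-1}$ or $P_t$.

\begin{prop}\label{prop:closed}
Every word weakly $K$-Knuth equivalent to $\rw(T)$ lies in $\W(T)$.
\end{prop}
\begin{proof}
We show that $\W(T)$ is closed under each generating move. Fix a scan of a stage $F$. The move $a\to aa$ is the repetition of a term. Any other $K$-Knuth move acts on two or three consecutive terms, which we call the \emph{window}.

If $\alpha\prec\beta$ are terms of the window, then every filled box strictly between them in the order $\preceq$ must occur between them in the scan. Suppose that $\alpha$ and $\beta$ lie in different rows and different columns. Then the rectangle they span has at least two further boxes, and at most one box is unfilled. So this rectangle is a $2\times2$ square containing the hole, and the window is $(\alpha,\gamma,\beta)$, where $\gamma$ is the remaining box of the square. We call such a window \emph{bent}.

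\smallskip
\noindent\textbf{Case 1:} \emph{The window is bent.}
Here $F=P_t$ for some $t$, and the hole $\pi_t$ is the southeast or the northwest box of the square. By Lemma~\ref{lem:stages} the three letters are distinct, and the middle one is respectively the smallest or the largest. So the move is a commutation. It interchanges the middle letter with the larger outer letter in the first situation, and with the smaller outer letter in the second. By Lemma~\ref{lem:stages}(ii), that outer letter lies in a box $\delta\in\{\pi_{t-1},\pi_{t+1}\}$. Let $F'$ be the stage with domino $\{\pi_t,\delta\}$.

Insert $\pi_t$ into the window immediately before or immediately after $\gamma$. Either choice gives a scan of $F'$. Indeed, a box $\prec\pi_t$ is $\prec\beta$, a box $\succ\pi_t$ is $\succ\alpha$, and $\gamma$ is incomparable with $\pi_t$. Choose the side of $\gamma$ away from $\delta$, and then delete the term $\delta$ of the window. Since $F'(\pi_t)=F'(\delta)$, this performs the move.

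\smallskip
\noindent\textbf{Case 2:} \emph{The window is not bent.}
Then its boxes form a chain for $\le$. By Lemma~\ref{lem:stages}(i), two of them have equal entries only if they coincide or form the domino.
\begin{itemize}
\item For $aa\to a$, delete one of the two terms.
\item For $aba\to bab$, let the window be $(\alpha,\gamma,\beta)$. We claim that $\gamma$ is $\preceq$-incomparable with some $\delta\in\{\alpha,\beta\}$. Otherwise $\alpha\prec\gamma\prec\beta$, which is impossible because $\alpha$ and $\beta$ are equal or adjacent. Now delete the other outer term, repeat $\gamma$, and move one copy of $\gamma$ past $\delta$. The window becomes $(\gamma,\delta,\gamma)$.
\item For a commutation, let $\alpha<\beta$ be the boxes of the interchanged letters and let $\gamma$ be the third box. Its entry is intermediate, so $\alpha<\gamma<\beta$. If $\alpha$ and $\beta$ were $\preceq$-comparable, they would share a row or a column, with $\gamma$ between them. Then $\gamma$ would have to occur between two adjacent terms of the scan. So they are incomparable, and we may interchange them.
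\end{itemize}

\noindent\textbf{Case 3:} \emph{The move interchanges the first two letters.}
Let $\alpha,\beta$ be the first two terms. We may assume $\alpha\prec\beta$. Then $\alpha$ is the only filled box that is $\prec\beta$. A box $(i,j)$ with $j\ge i+2$ has at least five boxes below it in the order $\preceq$. So $\beta=(i,i+1)$, and of the boxes $(i,i)$ and $(i+1,i+1)$ one is $\alpha$ and the other is the hole $\pi_t$.

A diagonal box has no left or lower neighbor in $\Pi$, so $\beta\in\{\pi_{t-1},\pi_{t+1}\}$. As $\pi_t$ is $\preceq$-minimal, putting it at the front gives a scan of the stage with domino $\{\pi_t,\beta\}$. Deleting the term $\beta$ then performs the move.
\end{proof}

\subsection{Unique rectification}

\begin{proof}[Proof of Theorem~\ref{thm:urt}]
Let $T'\weq T$ be a straight shifted tableau. By Proposition~\ref{prop:closed}, $\rw(T')$ is the word of a scan of some stage $F$ of $T$. Let $f$ send each box of $T'$ to the corresponding term of this scan.

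Suppose a term $\alpha$ comes before a term $\beta$, so that $\beta\not\prec\alpha$. If $F(\alpha)<F(\beta)$, then also $\beta\not\le\alpha$, and so $\beta$ lies in a column strictly right of $\alpha$. Similarly, if $F(\alpha)>F(\beta)$, then $\beta$ lies in a row strictly above $\alpha$. Therefore:
\begin{itemize}[nosep]
\item the column index of $f$ increases strictly along each row of $T'$;
\item the row index of $f$ increases strictly down each column of $T'$.
\end{itemize}

In particular, the first row of $T'$ has at most $n$ boxes, so its shape is contained in $\Pi$. A scan has at least $|\Pi|-1$ terms, so this shape is $\Pi$ or $\sigma_n$. Every row of $T'$ thus ends in column $n$, and every column starts in row $1$. The two properties above now give $f(\alpha)\preceq\alpha$ for all $\alpha$.

Hence $f$ fixes the diagonal boxes of $T'$. If $f$ fixes $(i,j-1)$ and $(i+1,j)$, then it fixes $(i,j)$. By induction, $f$ is the identity on the first $n-1$ columns. It follows that $f$ maps column $n$ into column $n$, injectively and in order.

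If $T'$ had shape $\Pi$, then $f$ would be the identity and $F=T'$. This is impossible, since every stage has a hole or a domino. So $T'$ has shape $\sigma_n$, and $F=P_t$ with $\pi_t$ in column $n$. Each column of $T'$ then has the same entries as that column of $P_t$. The path $\pi_0,\dots,\pi_t$ runs straight up column $n$, so the same is true of $T$. Thus $T'=T$.
\end{proof}

\section{The Embedding $G\mapsto T[G]$}\label{sec:embed}

\subsection{The construction}
Fix $r,s\ge2$ and $M$, and put $k=r+s$ and $n=k+2$. Divide $\sigma_n$ into five zones:
\begin{itemize}[nosep]
\item $Z_1$: the boxes in rows $1,\dots,r$ and columns at most $r+1$;
\item $Z_2$: the boxes in rows $1,\dots,r$ and columns $r+2,\dots,k+1$, except $(r,k+1)$;
\item $Z_3$: the boxes in rows $r+1,\dots,k-1$ and columns at most $k$;
\item $Z_4$: the boxes $(i,k+1)$ for $r\le i\le k-1$ and $(i,k+2)$ for $1\le i\le k-1$;
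\item $Z_5$: the five boxes in rows $k$ and $k+1$.
\end{itemize}
Assign to $Z_1,\dots,Z_5$, in this order, consecutive intervals of positive integers of sizes $|Z_1|$, $M$, $|Z_3|$, $|Z_4|$ and $5$.

\begin{definition}
Let $G$ be notched of size $r\times s$ with entries at most $M$. The tableau $T[G]$ is filled as follows, each zone using its own interval. Zones $Z_1$ and $Z_3$ are filled in increasing order row by row, and $Z_4$ column by column. Zone $Z_2$ receives $G$, with $|Z_1|$ added to every entry. Zone $Z_5$ receives
\[
\begin{matrix} c&p&z\\ &x&y\end{matrix}\qquad\text{where } c<p<x<z<y.
\]
\end{definition}

The zone index weakly increases along rows and down columns, so $T[G]$ is increasing. The map $G\mapsto T[G]$ is clearly injective. From now on we identify $G$ with its copy in $Z_2$. We write $b_i$ and $d_i$ for the entries of $Z_4$ at $(i,k+1)$ and $(i,k+2)$.

Comparing zones, and rows within $Z_1$ and $Z_3$, gives
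\begin{equation}\label{eq:diag}
T[G](i,i)>T[G](i-1,i+1)\qquad(2\le i\le k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:embed}(i)]
The inequalities $z>x$, $p>d_{k-1}$ and \eqref{eq:diag} show that $T[G]$ is unbranched, with sliding path
\[
(n,n),\ (k+1,n),\ (k,n),\ (k,k+1),\ (k,k),\ (k-1,k),\ (k-1,k-1),\ \dots,\ (1,2),\ (1,1).
\]
Theorem~\ref{thm:urt} applies.
\end{proof}

\subsection{Breaking the symmetry}
We will change the two copies of $G$ in $T[G]^2$ one at a time. For two notched tableaux $G,H$ as above, let $U[G,H]$ be the ordinary tableau that agrees with $T[G]$ on and above the diagonal, and with the transpose of $T[H]$ on and below it. It is notched of size $n\times n$, and
\[
U[G,G]=T[G]^2,\qquad U[G,H]^{\mathsf t}=U[H,G].
\]
Every box $(i,j)$ of $Z_2$ has $j\ge i+2$. So the entries of $U[G,H]$ at $(i,i+1)$ and $(i+1,i)$ are equal.

\begin{prop}\label{prop:factor}
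For each $H$ there are words $u$ and $v$ such that, for all $G$,
\[\rw(U[G,H])\equiv u\cdot\rw(G)\cdot v.\]
\end{prop}
\begin{proof}
Write $U=U[G,H]$. Its southeast corner, in rows and columns $k,k+1,k+2$, is
\[
\begin{matrix} c&p&z\\ p&x&y\\ z&y\end{matrix}
\]
and all its other entries are smaller than $c$. We transform $\rw(U)$ in four steps.

\smallskip
\noindent\textbf{Step 1:} \emph{Create a second hole.}
Use Lemma~\ref{lem:split}(i) to split the first $k-1$ columns off the last two rows. What remains is $zy\cdot pxy$. Apply \eqref{eq:delete} and reattach the columns. This shows that $U$ is equivalent to the tableau obtained by deleting the entry $y$ at $(k+2,k+1)$.

\smallskip
\noindent\textbf{Step 2:} \emph{Slide the first hole.}
Perform the reverse slide from $(k+2,k+1)$. The entry $z$ moves right, then $p$ moves down, then $c$ moves down, and the hole is at $(k,k)$.

Suppose the hole is at $(i,i)$ with $2\le i\le k$. The equal entries at $(i-1,i)$ and $(i,i-1)$ move into it together, leaving two holes. By \eqref{eq:diag} for $G$ and for $H$, the largest entry to the left of or above either hole is the one at $(i-1,i-1)$. It moves into both, and the hole is at $(i-1,i-1)$. So the slide follows the diagonal to $(1,1)$.

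Call the result $V$. The slide does not touch $Z_2$ or $Z_4$, and $V$ is independent of $G$ outside $Z_2$. In column $k$ of $V$, the entries in rows $r,\dots,k$ belong to the intervals of $Z_2$ and $Z_3$. The last two entries of that column are $c$ and $p$.

\smallskip
\noindent\textbf{Step 3:} \emph{Slide the second hole.}
In rows $r,\dots,n$ of $V$, the first $k$ columns form a rectangle. Split it off by Lemma~\ref{lem:split}(i). What remains is the two-column tableau on the left below. Since $y>z>x$ and $p>d_{k-1}$, the reverse slide from its southeast corner gives the tableau on the right.
\[
\begin{matrix} b_r&d_r\\ b_{r+1}&d_{r+1}\\ \vdots&\vdots\\ b_{k-1}&d_{k-1}\\ p&z\\ x&y\\ z\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix} &d_r\\ b_r&d_{r+1}\\ \vdots&\vdots\\ b_{k-2}&d_{k-1}\\ b_{k-1}&p\\ x&z\\ z&y\end{matrix}
\]
By the description of column $k$ in Step 2, all rows are still increasing when we reattach the rectangle. So Lemma~\ref{lem:split}(i) applies again. The new rows $r+1,\dots,n$ do not depend on $G$.

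\smallskip
\noindent\textbf{Step 4:} \emph{Isolate $G$.}
For $i\le r$, row $i$ is now $L_i\,G^{(i)}\,d_i$. Here $G^{(i)}$ is row $i$ of $G$, and $L_i$ is row $i$ of the tableau $L$ formed by the first $r$ rows and first $r+1$ columns of $V$. By both parts of Lemma~\ref{lem:split}, the word of these $r$ rows is equivalent to
\[\rw(L)\cdot\rw(G)\cdot d_r\cdots d_1.\]
Take $u$ to be the word of rows $r+1,\dots,n$ followed by $\rw(L)$, and take $v=d_r\cdots d_1$.
\end{proof}

\begin{example}
For $G=H=G_0$ as in Example~\ref{ex:main}, here are $U[G_0,G_0]$ and the array reached after Step 3. The second hole has arrived in the notch of the shaded copy of $G_0$.
\[
\small\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccc}
1&2&3&4&\g10&\g11&\g13&\g14&31\\
2&5&6&7&\g12&\g14&\g15&\g17&32\\
3&6&8&9&\g13&\g16&\g17&27&33\\
4&7&9&18&19&20&21&28&34\\
10&12&13&19&22&23&24&29&35\\
11&14&16&20&23&25&26&30&36\\
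13&15&17&21&24&26&37&38&40\\
14&17&27&28&29&30&38&39&41\\
31&32&33&34&35&36&40&41&\bullet
\end{array}
\quad\equiv\quad
\begin{array}{ccccccccc}
\bullet&1&3&4&\g10&\g11&\g13&\g14&31\\
1&2&5&7&\g12&\g14&\g15&\g17&32\\
3&5&6&8&\g13&\g16&\g17&\bullet&33\\
4&7&8&9&18&20&21&27&34\\
10&12&13&18&19&22&24&28&35\\
11&14&16&20&22&23&25&29&36\\
13&15&17&21&24&25&26&30&38\\
14&17&27&28&29&30&37&39&40\\
31&32&33&34&35&36&38&40&41
\end{array}
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:embed}(ii)]
Let $G\equiv G'$. Proposition~\ref{prop:factor} gives $U[G,H]\equiv U[G',H]$ for every $H$. Transposing, we also have $U[H,G]\equiv U[H,G']$ for every $H$. Hence
\[
T[G]^2=U[G,G]\equiv U[G',G]\equiv U[G',G']=T[G']^2.\qedhere
\]
\end{proof}

\section{Large Fibers of Doubling}\label{sec:main}

It remains to find many equivalent notched tableaux of one size. We start with the pair from Example~\ref{ex:main}.

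\begin{lemma}\label{lem:gadget}
We have $G_0\equiv G_1$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:split} and \eqref{eq:delete} give
\begin{align*}
478\cdot3568&\equiv43\cdot78\cdot568\equiv43\cdot7\cdot568\equiv47\cdot3568,\\
36\cdot1245&\equiv3\cdot124\cdot65\equiv34\cdot124\cdot65\equiv346\cdot1245.
\end{align*}
Reverse slides on two-row tableaux, each starting at the end of the lower row, give
\[
47\cdot3568\equiv457\cdot368\equiv4578\cdot36
\qquad\text{and}\qquad
457\cdot3468\equiv4578\cdot346.
\]
Combining these,
\[
478\cdot3568\cdot1245\equiv4578\cdot36\cdot1245\equiv4578\cdot346\cdot1245\equiv457\cdot3468\cdot1245.
\]
The two ends are $\rw(G_0)$ and $\rw(G_1)$.
\end{proof}

\begin{lemma}\label{lem:many}
For every $m\ge1$, some $K$-Knuth class contains $2^m$ distinct notched tableaux of size $(2m+1)\times(3m+1)$.
\end{lemma}
\begin{proof}
The case $m=1$ is Lemma~\ref{lem:gadget}. Let $\mathcal G$ be such a family, of size $r\times s$. For $G\in\mathcal G$ and $H\in\{G_0,G_1\}$ we build a notched tableau $G*H$ of size $(r+2)\times(s+3)$.

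Put $G$ in the northwest corner and $H$ in the southeast corner, so that the first box of $H$ fills the notch of $G$. Two rectangles remain, to the northeast and to the southwest. Fill them in a fixed increasing way with values larger than all entries that occur in $\mathcal G$. Then add a fixed constant to the entries of $H$ so that they exceed all the others. The $2|\mathcal G|$ tableaux $G*H$ are increasing and distinct.

Use Lemma~\ref{lem:split}(i) to split the first $s-1$ columns off the last three rows. What remains is $\rw(H)$, so the class of $G*H$ does not depend on $H$.

Now replace $H$ by its reverse slide from the notch, which vacates exactly its first box, and reattach the columns. The last two rows do not involve $G$. The first $r$ rows consist of $G$ followed by an $r\times3$ rectangular tableau $R$ that does not depend on $G$. By Lemma~\ref{lem:split}(ii), their word is equivalent to $\rw(G)\rw(R)$. So the class of $G*H$ does not depend on $G$ either.
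\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem~\ref{thm:embed} to the family of Lemma~\ref{lem:many}, with $M$ its largest entry. We obtain $2^m$ distinct straight shifted tableaux of shape $\sigma_n$, where
\[n=(2m+1)+(3m+1)+2=5m+4.\]
Their doubles are all equivalent. Each is a unique rectification target, so no two of them are weakly equivalent.
\end{proof}

\section{Remaining Questions on Doubling}\label{sec:questions}

Write $w\approx w'$ if $w^\dagger w\equiv w'^\dagger w'$. The Main Theorem shows that the weak $K$-Knuth relations do not generate $\approx$. One may still hope for a finite presentation.

\begin{question}
Is $\approx$ generated by the $K$-Knuth relations together with relations of bounded length that act at the beginning of a word?
\end{question}

We chose $T[G]$ to make the proof uniform, and did not try to make it small. Our examples also rely on repeated entries in $G$.

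\begin{question}
What is the smallest alphabet on which the converse of \eqref{eq:BS} fails? Does it fail for some pair of standard shifted tableaux?
\end{question}

Finally, Patrias and Pylyavskyy \cite[Problem 4.4]{PP16} ask for an efficient way to recognize unique rectification targets. For the shifted shape $\sigma_n$, Theorem~\ref{thm:urt} gives a sufficient condition that takes $O(n)$ comparisons to check. It would be interesting to extend Proposition~\ref{prop:closed} to paths that branch and to shapes with several holes.

\end{document}
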